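# An elementary proof of Maz'ya's gradient bound for the Neumann problem in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya proved that the solution of the Neumann problem for $-\Delta u=f$ in a bounded convex domain of $\mathbb R^n$ is Lipschitz when $f\in L^q$, $q>n$. We prove his estimate, with the same dependence on the domain and an explicit constant. Apart from the usual smoothing of the domain, the proof consists of the second derivative test, Hölder's inequality and a geometric series.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain, and let $f\in L^2(\Omega)$ have mean zero. A *weak solution* of the problem $-\Delta u=f$ in $\Omega$, $\partial_\nu u=0$ on $\partial\Omega$, is a function $u\in W^{1,2}(\Omega)$ such that
$$\int_\Omega\nabla u\cdot\nabla\varphi=\int_\Omega f\varphi\qquad\text{for all }\varphi\in W^{1,2}(\Omega).$$
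It is unique up to an additive constant. Let $C_\Omega>0$ be a constant in the relative isoperimetric inequality
$$\mathcal H^{n-1}(\Omega\cap\partial G)\ge C_\Omega|G|^{1-1/n},\tag{1}$$
where $G\subset\Omega$ is open, $|G|\le|\Omega|/2$, and $\Omega\cap\partial G$ is smooth.

**Theorem.** *Let $n<q<\infty$, let $f\in L^q(\Omega)$ have mean zero, and let $u$ be a weak solution. Then*
$$\|\nabla u\|_{L^\infty(\Omega)}\le\frac{32\,q}{q-n}\,(\operatorname{diam}\Omega)\,|\Omega|^{-1/q}\,\|f\|_{L^q(\Omega)},\tag{2}$$
*and consequently*
$$\|\nabla u\|_{L^\infty(\Omega)}\le\frac{64\,nq}{q-n}\,C_\Omega^{-1}\,|\Omega|^{(q-n)/(qn)}\,\|f\|_{L^q(\Omega)}.\tag{3}$$

Estimate (3), with an unspecified constant $c(n,q)$, is the main theorem of Maz'ya [11]. The case $q=\infty$ follows by letting $q\to\infty$.

### Earlier proofs

I know of two approaches.

*The Bernstein–Bochner identity.* Maz'ya [11] integrates the identity for $(\Delta u)^2-|\nabla^2u|^2$ and expresses the boundary term through the second fundamental form. He then applies the coarea formula and (1) to the level sets of $|\nabla u|$, and concludes with rearrangements. Cianchi and Maz'ya [5] extended this method to quasilinear equations and to $f\in L^{n,1}$, $n\ge3$. Antonini and Cianchi [2] extended it to anisotropic equations. In related gradient estimates, such as [6], the level sets are replaced by powers of $|\nabla u|$ and a Sobolev inequality.

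*The heat semigroup.* Wang and Yan [12, §4.3.1] give the shortest derivation I know. They deduce the Lipschitz bound from a Gaussian estimate for the gradient of the Neumann heat kernel. That estimate rests on reflecting Brownian motion, the Bakry–Émery argument, the on-diagonal heat kernel bound, the spectral gap and a self-improvement theorem. The dependence of its constants on $\Omega$ is not tracked.

### What is new

The contribution of this note is the proof. Its key step, Lemma 2, is to my knowledge new. It says that one application of the resolvent $(1-h^2\Delta)^{-1}$, with a suitable $h$, halves a given bound on the supremum of the datum. The price in the Lipschitz constant of the solution is $h$ times that bound. When we repeat the step, the prices form a geometric series, which converges because $q>n$.

Even in streamlined form, the first approach needs the Bochner identity, a curvature computation and a Sobolev inequality whose constant is controlled under smoothing of the domain. The second needs three semigroup estimates: a gradient bound, $L^q\to L^\infty$ smoothing and long-time decay. Here the only a priori gradient estimate is a short maximum principle argument, Lemma 1. No Sobolev, Poincaré or heat kernel inequality enters the estimates, and (1) is used only for cuts by hyperplanes.

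Lemma 1 is known. For example, it follows from the Neumann semigroup estimate in [4, §2.3]. We prove it directly by doubling the variables. This method goes back to Kruzhkov [9] and Ishii and Lions [8], and was used for Neumann problems in convex domains by Andrews and Clutterbuck [1]. It is the analytic form of coupling by reflection [10]. Our series is a discrete counterpart of the formula $u=\int_0^\infty e^{t\Delta}f\,dt$.

### The one quoted result

We use only the following textbook fact from elliptic theory, which has nothing to do with convexity (see [3, Theorem 9.26] or [7, §6.7]).

> If $D$ is a bounded $C^\infty$ domain, $h>0$ and $g\in C^\infty(\overline D)$, then there is a unique $v\in C^\infty(\overline D)$ with
> $$v-h^2\Delta v=g\ \text{ in }D,\qquad\partial_\nu v=0\ \text{ on }\partial D.\tag{4}$$

We write $v=T_hg$. In Sections 2 and 3, $D$ is a bounded convex $C^\infty$ domain of diameter $d$ whose outer normal satisfies
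$$\nu(x)\cdot(x-y)>0\qquad\text{for }x\in\partial D,\ y\in\overline D\setminus\{x\}.\tag{5}$$

## 2. The resolvent makes bounded functions Lipschitz

**Lemma 1.** *Let $g\in C^\infty(\overline D)$ and $|g|\le K$, where $K>0$. Then $v=T_hg$ is Lipschitz with constant $K/h$.*

*Proof.* For $r\ge0$ put $\omega(r)=2K(1-e^{-r/(2h)})$. Then
$$\omega'>0,\qquad \omega=2K+4h^2\omega'',\qquad\omega(r)\le Kr/h.$$
It suffices to show that
$$Z(x,y)=v(x)-v(y)-\omega(|x-y|)$$
is nonpositive on $\overline D\times\overline D$. Suppose that $Z$ has a positive maximum at $(x,y)$. Then $r=|x-y|>0$.

If $x\in\partial D$, the outer normal derivative of $Z(\cdot,y)$ at $x$ is $-\omega'(r)\,\nu(x)\cdot(x-y)/r$. This is negative by (5), so moving $x$ inward would increase $Z$. Hence $x\in D$, and in the same way $y\in D$.

Take an orthonormal basis $e_1,\dots,e_n$ with $e_1=(x-y)/r$. Apply the second derivative test to $Z$ along $s\mapsto(x+se_1,\,y-se_1)$, and along $s\mapsto(x+se_i,\,y+se_i)$ for $i\ge2$. This gives
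$$v_{11}(x)-v_{11}(y)\le4\omega''(r),\qquad v_{ii}(x)-v_{ii}(y)\le0\quad(i\ge2).$$
Adding these inequalities and using (4), we get
$$v(x)-v(y)=g(x)-g(y)+h^2\bigl(\Delta v(x)-\Delta v(y)\bigr)\le2K+4h^2\omega''(r)=\omega(r).$$
This contradicts $Z(x,y)>0$. ∎

## 3. Halving the datum

Let $\mathcal A(K)$ be the set of $g\in C^\infty(\overline D)$ such that
$$\int_Dg=0,\qquad\int_D|g|^q\le|D|,\qquad|g|\le K.$$

**Lemma 2.** *Let $M>0$, $t=\min\{1,M^{-q/n}\}$ and $h=4td$. Then $T_h$ maps $\mathcal A(4M)$ into $\mathcal A(2M)$.*

*Proof.* Let $g\in\mathcal A(4M)$ and $v=T_hg$. Integrating (4) gives $\int_Dv=0$. Multiplying (4) by $|v|^{q-2}v$ and integrating by parts gives $\int_D|v|^q\le\int_D|g|\,|v|^{q-1}$. By Hölder's inequality, $\int_D|v|^q\le\int_D|g|^q\le|D|$.

Fix $x\in D$ and put $E=(1-t)x+tD$. This set contains $x$, has diameter $td$ and volume $t^n|D|$, and lies in $D$ by convexity. Let $v_E$ be the mean of $v$ over $E$. If $t=1$, then $E=D$ and $v_E=0$. If $t<1$, then Hölder's inequality gives
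$$|v_E|\le\Bigl(\frac1{|E|}\int_D|v|^q\Bigr)^{1/q}\le t^{-n/q}=M.$$
In both cases Lemma 1 yields
$$|v(x)|\le|v_E|+\frac{4M}{h}\,td\le2M.\qquad∎$$

**Proof of (2) for the domain $D$ and smooth $f$.** Let $f\in C^\infty(\overline D)$ have mean zero. By homogeneity we may assume that $\int_D|f|^q=|D|$. Choose an integer $N$ with $f\in\mathcal A(2^{N+2})$. Put $f_N=f$, and for all integers $k\le N$ define
$$h_k=4d\min\{1,2^{-kq/n}\},\qquad f_{k-1}=T_{h_k}f_k,\qquad w_k=h_k^2f_{k-1}.$$
Lemma 2 with $M=2^k$ shows by downward induction that $f_k\in\mathcal A(2^{k+2})$. In particular, $f_k\to0$ uniformly as $k\to-\infty$. By (4) and Lemma 1,
$$-\Delta w_k=f_k-f_{k-1},\qquad\partial_\nu w_k=0,\qquad|\nabla w_k|\le2^{k+2}h_k.\tag{6}$$
Put $\sigma=(q-n)/n>0$. Since $2^\sigma-1\ge\sigma/2$,
$$\sum_{k\le N}2^{k+2}h_k\le16d\Bigl(\sum_{k\le0}2^k+\sum_{k\ge1}2^{-k\sigma}\Bigr)\le16d\Bigl(2+\frac2\sigma\Bigr)=\frac{32\,q}{q-n}\,d.\tag{7}$$
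Also $|w_k|\le32d^2\,2^k$. Hence $u=\sum_{k\le N}w_k$ converges in $C^1(\overline D)$. The equations in (6) telescope, so $u$ is a weak solution with datum $f$. By (7), $|\nabla u|\le32qd/(q-n)$, which is (2). ∎

## 4. Proof of the theorem

**Proof of (2).** We first recall why each compact subset of $\Omega$ lies in a smooth convex domain $D\subset\Omega$ satisfying (5). Assume that $0\in\Omega$, and let $p$ be the Minkowski functional of $\Omega$, so that $\Omega=\{p<1\}$. With an even nonnegative mollifier $\rho_\varepsilon$, put
$$p_\varepsilon(x)=(p*\rho_\varepsilon)(x)+\varepsilon|x|^2.$$
This function is smooth and strictly convex. It is at least $p$ by Jensen's inequality, and it tends to $p$ locally uniformly. So $D=\{p_\varepsilon<1\}$ lies in $\Omega$, and contains the given compact set when $\varepsilon$ is small. For $x\in\partial D$ and $y\in\overline D\setminus\{x\}$,
$$\nabla p_\varepsilon(x)\cdot(x-y)>p_\varepsilon(x)-p_\varepsilon(y)\ge0.$$
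Thus $\nabla p_\varepsilon\neq0$ on $\partial D$, the boundary is smooth, and (5) holds.

Now choose $g_j\in C_c^\infty(\Omega)$ of mean zero with $g_j\to f$ in $L^q(\Omega)$. Choose domains $D_j$ as above with $\operatorname{supp}g_j\subset D_j$ and $|\Omega\setminus D_j|\to0$. By Section 3, there is a weak solution $u_j$ in $D_j$ with datum $g_j$ and Lipschitz constant at most
$$L_j=\frac{32\,q}{q-n}\,(\operatorname{diam}\Omega)\,|D_j|^{-1/q}\,\|g_j\|_{L^q(\Omega)}.$$
These numbers converge to the right side $L$ of (2).

Extend $u_j$ to an $L_j$-Lipschitz function on $\Omega$, for instance by $x\mapsto\inf_{y\in D_j}(u_j(y)+L_j|x-y|)$, and subtract $u_j(0)$. The sequence is then bounded in $W^{1,\infty}(\Omega)$. A subsequence converges weakly in $W^{1,2}(\Omega)$ to some $\tilde u$ with $|\nabla\tilde u|\le L$ a.e. For $\varphi\in W^{1,2}(\Omega)$,
$$\int_\Omega\nabla u_j\cdot\nabla\varphi=\int_\Omega g_j\varphi+\int_{\Omega\setminus D_j}\nabla u_j\cdot\nabla\varphi,$$
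and the last integral tends to zero. So $\tilde u$ is a weak solution with datum $f$. Hence $\nabla u=\nabla\tilde u$, which proves (2).

**Proof of (3).** Let $d=\operatorname{diam}\Omega$, and choose coordinates in which $\Omega$ projects onto the interval $(0,d)$ of the $x_1$-axis. Put $V(s)=|\Omega\cap\{x_1<s\}|$, and choose $a$ with $V(a)=|\Omega|/2$. By Fubini's theorem and (1), for a.e. $s\in(0,a)$,
$$V'(s)=\mathcal H^{n-1}(\Omega\cap\{x_1=s\})\ge C_\Omega V(s)^{1-1/n}.$$
Thus $(V^{1/n})'\ge C_\Omega/n$, and integration gives $a\le nC_\Omega^{-1}|\Omega|^{1/n}$. The same bound holds for $d-a$, by reversing the axis. Hence
$$d\le2n\,C_\Omega^{-1}|\Omega|^{1/n},$$
and (3) follows from (2). ∎

## 5. Remark: the Lorentz endpoint

This section is not needed for the theorem. The same argument gives, for every $n\ge2$,
$$\|\nabla u\|_{L^\infty(\Omega)}\le C\,(\operatorname{diam}\Omega)\,|\Omega|^{-1/n}\int_0^\infty|\{|f|>s\}|^{1/n}\,ds,\tag{8}$$
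where $C$ denotes an absolute constant. With a constant depending on $\Omega$, this $L^{n,1}$ estimate is contained in [5] for $n\ge3$, and follows for $n\ge2$ from the Green function bound in [12].

To prove (8), note that Lemma 2 also holds for $q=1$. The only change is to multiply (4) by $v/\sqrt{v^2+\varepsilon}$ and let $\varepsilon\to0$. In Section 3, normalize $\int_D|f|=|D|$ and choose $N\ge0$ with $2^N\le\|f\|_\infty<2^{N+1}$. The sum in (7) becomes
$$16d\Bigl(2+\sum_{k=1}^N2^{k(1-1/n)}\Bigr)\le Cd\,\|f\|_\infty^{1-1/n}.$$
For bounded $f$ of mean zero on $\Omega$, repeat the approximation of Section 4 with $g_j\to f$ in $L^2$ and $\|g_j\|_\infty\le2\|f\|_\infty$. This gives
$$\|\nabla u\|_\infty\le C\,(\operatorname{diam}\Omega)\,|\Omega|^{-1/n}\,\|f\|_\infty^{1-1/n}\,\|f\|_1^{1/n}.\tag{9}$$
Finally, suppose that the right side of (8) is finite. Let $F_s$ be $(\operatorname{sign}f)\,\mathbf 1_{\{|f|>s\}}$ minus its mean. Then $f=\int_0^\infty F_s\,ds$, and the integral converges absolutely in $L^2(\Omega)$. Moreover $\|F_s\|_\infty\le2$ and $\|F_s\|_1\le2|\{|f|>s\}|$. Applying (9) to each $F_s$ and integrating in $s$ gives (8).
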